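\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
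\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Classes and characters of $p$-groups]{Enumerating classes and characters of $p$-groups:\\ the exact range of the Lie ring formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Brien and Voll expressed the numbers of conjugacy classes of each size, and of irreducible characters of each degree, of a finite $p$-group of nilpotency class less than $p$ in terms of a Lie ring. We extend their formulae to all $p$-groups of class $p$, and prove that this is optimal for every prime. In each class greater than $p$ there is a $p$-group for which neither formula holds with any Lie ring, even up to a constant factor. Our main tools are Frobenius's count of products of commutators and rank functions of modules for elementary abelian groups.
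\end{abstract}

\maketitle

\section{Introduction}

A standard way to count the conjugacy classes and irreducible complex characters of a nilpotent group is to pass to a Lie ring, where both problems become questions about ranks of linear maps. In this paper we determine the nilpotency classes for which this can be done for all finite $p$-groups.

Let $p$ be a prime and $G$ a finite $p$-group of nilpotency class $c$. Following O'Brien and Voll \cite{OV}, we write $\cc_i(G)$ for the number of conjugacy classes of size $p^i$ and $\ch_i(G)$ for the number of irreducible characters of degree $p^i$. These numbers form the \emph{class vector} $\cc(G)$ and the \emph{character vector} $\ch(G)$. The entries of either vector add up to the class number $k(G)$. For $c<p$, the main theorem of \cite{OV} computes both vectors from an incidence set attached to the Lie ring $\log(G)$. Its proof uses the Lazard correspondence and the Kirillov orbit method, and neither is available for general groups of class $p$.

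In Theorem~\ref{thmA} we show that the formulae nevertheless hold for all groups of class $c\leq p$, with a suitable Lie ring in place of $\log(G)$. Theorem~\ref{thmB} extends the geometric form of the formulae to the same range. Theorem~\ref{thmC} shows that no further extension is possible. It excludes not only a particular construction, but every Lie ring, and it does so for each of the two vectors separately.

Several earlier results go beyond the hypothesis $c<p$. The orbit method holds for groups of large class under conditions on their $p$-th powers; see \cite{BS,Gonzalez}. Stasinski and Voll \cite[Section~2.4]{SV} treat group schemes of class $2$ at all primes, and Glauberman \cite{Glauberman} partially extends the Lazard correspondence to products of normal subgroups of class less than $p$. In another direction, the rank counts of \cite{OV} have been developed over finite quotients of discrete valuation rings; see \cite{Lins,Rossmann}.

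The work closest to Theorem~\ref{thmA} is the thesis of Naik \cite{Naik}, who established a Lazard correspondence \emph{up to isoclinism} in class at most $p$. The link between groups and Lie rings that we use is his, with the added requirement that the orders agree. We include a short proof of its existence. The formula for the class vector follows easily from it. Our main contributions are the formula for the character vector, which we prove without an orbit method, and Theorem~\ref{thmC}.

We state the theorems in Section~\ref{sec:main}, prove Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sec:AB}, and prove Theorem~\ref{thmC} in Section~\ref{sec:C}. Section~\ref{sec:cons} contains a consequence which does not mention Lie rings.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Lie brackets are alternating, also when $p=2$. A Lie ring $\mfg$ has centre $\mfz$, derived ring $\mfg'$ and lower central series $\gamma_i(\mfg)$. The Pontryagin dual of $\mfg'$ is $\wh{\mfg'}$, and for $\omega\in\wh{\mfg'}$ we set
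$$\Rad(\omega)=\{x\in\mfg:\omega([x,\mfg])=1\}.$$
If $\mfg$ is finite, then the index of $\Rad(\omega)$ is a square. Group commutators are $(g,h)=ghg^{-1}h^{-1}$. The probability that two uniformly random elements commute is denoted by $\Pr(G)$ or $\Pr(\mfg)$. Modules are finite-dimensional over $\Fp$, and the \emph{length} of a module is its Loewy length.

\section{The main results}\label{sec:main}

The right hand sides of the formulae in \cite[Theorem~A]{OV} make sense for every Lie ring $\mfg$ of $p$-power order, nilpotent or not. Let
$$\cS(\mfg)=\{(x,\omega)\in\mfg/\mfz\times\wh{\mfg'}:\omega([x,\mfg])=1\},$$
with projections $\pi_1,\pi_2$ to the two factors, and define
\begin{align*}
\cc_i(\mfg)&=\#\{x\in\mfg/\mfz:|\pi_1^{-1}(x)|=p^{-i}|\mfg'|\}\,|\mfz|\,p^{-i}\\
&=\#\{x\in\mfg:|[x,\mfg]|=p^i\}\,p^{-i},\\
\ch_i(\mfg)&=\#\{\omega\in\wh{\mfg'}:|\pi_2^{-1}(\omega)|=p^{-2i}|\mfg/\mfz|\}\,|\mfg/\mfg'|\,p^{-2i}\\
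&=\#\{\omega\in\wh{\mfg'}:|\mfg:\Rad(\omega)|=p^{2i}\}\,|\mfg/\mfg'|\,p^{-2i}.
\end{align*}
From the definitions, and by counting $\cS(\mfg)$ along either projection, we obtain
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_ip^i\cc_i(\mfg)=\sum_ip^{2i}\ch_i(\mfg)=|\mfg|,\\
\sum_i\cc_i(\mfg)=\sum_i\ch_i(\mfg)=|\cS(\mfg)|\,|\mfz|\,|\mfg'|^{-1}=|\mfg|\Pr(\mfg).
\end{gathered}
\end{equation}

Let $X\star Y=\sum_{j\geq1}F_j(X,Y)$ be the Hausdorff series, with $F_j$ homogeneous of degree $j$. The coefficients of $F_j$ lie in $\Z_{(p)}$ for $j<p$. Hence a $\Z_{(p)}$-Lie algebra $\mfh$ of class less than $p$ is a group $\exp(\mfh)$ under $\star$; this is the Lazard correspondence \cite[Chapters~9 and~10]{Khukhro}. Let $K(X,Y)$ be the part of degree at most $p$ of $X\star Y\star(-X)\star(-Y)$. It has no linear terms, and its coefficients lie in $\Z_{(p)}$ even in degree $p$; see Lemma~\ref{lem:K}. If $\mfg$ has class at most $p$, then $\mfg/\mfz$ and $\mfg'$ have class less than $p$, so the following makes sense.

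\begin{definition}
Let $G$ be a finite $p$-group and $\mfg$ a Lie ring, both nilpotent of class at most $p$. They are \emph{linked} if $|G|=|\mfg|$ and there are isomorphisms $\theta:\exp(\mfg/\mfz)\to G/Z(G)$ and $\eta:\exp(\mfg')\to G'$ such that
$$\eta(K(x,y))=(\theta(x),\theta(y))\quad\text{for all }x,y\in\mfg/\mfz.$$
\end{definition}

A group of class less than $p$ is linked to its Lazard Lie ring, so our first result contains \cite[Theorem~A]{OV}.

\begin{thmABC}\label{thmA}
Every finite $p$-group of nilpotency class $c\leq p$ is linked to a Lie ring, and every nilpotent Lie ring of $p$-power order and class $c\leq p$ is linked to a group. If $G$ and $\mfg$ are linked, then
$$\cc(G)=\cc(\mfg)\quad\text{and}\quad\ch(G)=\ch(\mfg).$$
In particular, $k(G)=|\cS(\mfg)|\,|Z(G)|\,|G'|^{-1}$.
\end{thmABC}

Now let $\lri$ be a compact discrete valuation ring whose residue field $\mathbf{k}$ has characteristic $p$. Let $\mfg$ be a finite $\lri$-Lie algebra such that $\mfg/\mfz$ and $\mfg'$ are $\mathbf{k}$-vector spaces, with bases $e_1,\dots,e_a$ and $f_1,\dots,f_b$. If $[e_i,e_j]=\sum_k\lambda_{ij}^kf_k$, then the \emph{commutator matrices} of \cite{OV} are
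$$A(\mathbf{X})=\Big(\sum_j\lambda_{ij}^kX_j\Big)_{i\in[a],\,k\in[b]},\qquad
B(\mathbf{Y})=\Big(\sum_k\lambda_{ij}^kY_k\Big)_{i,j\in[a]}.$$

\begin{thmABC}\label{thmB}
Assume that $\mfg$ is as above and nilpotent of class $c\leq p$. Let $\Lri$ be a finite unramified extension of $\lri$ with residue field $\Fq$, where $q=p^f$, and let $G$ be any group linked to $\mfg\otimes_\lri\Lri$. Then all class sizes and character degrees of $G$ are powers of $q$, and for $i\geq0$
\begin{align*}
\cc_{if}(G)&=\#\{\mathbf{x}\in\Fq^a:\rk A(\mathbf{x})=i\}\,|Z(G)|\,q^{-i},\\
\ch_{if}(G)&=\#\{\mathbf{y}\in\Fq^b:\rk B(\mathbf{y})=2i\}\,|G/G'|\,q^{-2i}.
\end{align*}
\end{thmABC}

\begin{example}
Let $q$ be a power of $3$ and $\mfg$ the free nilpotent $\Fq$-Lie algebra of class $3$ on two generators. Then $B$ is the generic alternating $3\times3$ matrix. Thus a group linked to $\mfg$ has $q^2$ linear characters and $q^3-1$ characters of degree $q$, as found in \cite{OV} for $p\geq5$.
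\end{example}

Our last main result shows that the bound $c\leq p$ is optimal.

\begin{thmABC}\label{thmC}
Let $p$ be a prime and $c>p$. There is a finite $p$-group $G$ of nilpotency class $c$, a semidirect product of two elementary abelian groups, with the following property. For every Lie ring $\mfg$ of $p$-power order, $\cc(G)$ is not proportional to $\cc(\mfg)$, and $\ch(G)$ is not proportional to $\ch(\mfg)$.
\end{thmABC}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:AB}

\subsection{Existence of links}
The results of this subsection are essentially due to Naik \cite{Naik}.

\begin{lemma}\label{lem:K}
The Lie polynomial $K(X,Y)$ has coefficients in $\Z_{(p)}$ and is congruent to $[X,Y]$ modulo terms of degree at least $3$. If $x,y$ lie in a nilpotent $\Z_{(p)}$-Lie algebra $\mfh$, then $K(x,y)$ and $[x,y]$ generate the same ideal.
\end{lemma}

\begin{proof}
We work modulo terms of degree greater than $p$. Then $X\star Y\star(-X)=Y+D$, where $D=\sum_{j=1}^{p-1}(\ad X)^j(Y)/j!$. Hence
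$$K(X,Y)=D+\sum_{j=2}^pF_j(Y+D,-Y).$$
As $[Y+D,-Y]=[Y,D]$, the $j$-th summand involves only terms of degree greater than $j$. So the summand with $j=p$ vanishes, and the first assertion follows. Let $\mathfrak{i}$ and $\mathfrak{j}$ be the ideals generated by $[x,y]$ and $K(x,y)$. Then $\mathfrak{j}\subseteq\mathfrak{i}\subseteq\mathfrak{j}+[\mathfrak{i},\mfh]$, and nilpotency gives $\mathfrak{i}=\mathfrak{j}$.
\end{proof}

Let $L$ be the free nilpotent $\Z_p$-Lie algebra of class $p$ on $X_1,\dots,X_d$. Inside $L\otimes\Q_p$ put $C=\Q_p\gamma_p(L)$ and $\wt L=L+C$. Then $\wt L$ is a group under $\star$, with central subgroup $C$. By the theorems of Magnus and Witt \cite[Chapter~5]{MKS}, the closed subgroup $\Gamma$ generated by $X_1,\dots,X_d$ is the free nilpotent pro-$p$ group of class $p$ on these elements. We make three observations.

First, $\Gamma'=L'$. Indeed, $L'$ has class less than $p$, so it is a closed subgroup of $\wt L$, and it contains $\Gamma'$ by Lemma~\ref{lem:K}. A group commutator of weight $j\geq2$ in the $X_i$ is congruent modulo $\gamma_{j+1}(L)$ to the corresponding Lie product, so equality follows by successive approximation. Taking components of degree one identifies both $\Gamma/\Gamma'$ and $L/L'$ with $\Z_p^d$, and hence $\Gamma+C=\wt L$.

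Second, a closed subset $\mfr\subseteq L'$ is a normal subgroup of $\Gamma$ if and only if it is an ideal of $L$. Indeed, the closed subgroups and the subalgebras of $L'$ coincide by the Lazard correspondence. Conjugation by $X_i$ is the map $e^{\ad X_i}$. Since $(\ad X_i)^p=0$, each of $\ad X_i$ and $e^{\ad X_i}$ is a polynomial over $\Z_p$ in the other.

Third, for such an $\mfr$, Lemma~\ref{lem:K} gives
$$\wt Z:=\{x\in\wt L:[x,\wt L]\subseteq\mfr\}=\{x\in\wt L:K(x,\wt L)\subseteq\mfr\}.$$
This ideal contains $C$. So the projection $\wt L\to\wt L/\wt Z$ induces isomorphisms
\begin{equation}\label{eq:cocentre}
L/(L\cap\wt Z)\cong\wt L/\wt Z,\qquad\Gamma/(\Gamma\cap\wt Z)\cong\exp(\wt L/\wt Z).
\end{equation}

Suppose that an open normal subgroup $N$ of $\Gamma$ and an open ideal $\mfs$ of $L$ have the same image in $\Z_p^d$ and the same intersection $\mfr$ with $L'$. Then $\Gamma/N$ and $L/\mfs$ have the same order. Their central quotients are given by \eqref{eq:cocentre}, and their derived objects are $\exp(L'/\mfr)$ and $L'/\mfr$. Since commutators in $\wt L$ are given by $K$, they are linked.

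It remains to construct either of $N$ and $\mfs$ from the other. Given $N$, put $\mfr=N\cap L'$ and choose $r_1,\dots,r_d\in N$ which map to a basis of the image of $N$ in $\Z_p^d$. These elements lie in $\wt Z$. Choose $s_i\in L\cap(r_i+C)$. Then $s_i\in\wt Z$, so $\mfs=\mfr+\sum_i\Z_ps_i$ is an ideal with the required properties. Given $\mfs$, put $\mfr=\mfs\cap L'$, choose $s_i\in\mfs$ in the same way, and choose $r_i\in\Gamma\cap(s_i+C)$. The $r_i$ are central modulo $\mfr$, and we let $N$ be the closed subgroup generated by them and $\mfr$. This proves the existence statements of Theorem~\ref{thmA}.

\subsection{Counting conjugacy classes}
Let $G$ and $\mfg$ be linked by $\theta$ and $\eta$. By Lemma~\ref{lem:K}, $(\theta(x),\theta(y))=1$ if and only if $[x,y]=0$. Hence every element of the coset $\theta(x)$ has exactly $|[x,\mfg]|$ conjugates. Since $|Z(G)|=|\mfz|$, we obtain $\cc(G)=\cc(\mfg)$.

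\subsection{Counting characters}
Levy \cite{Levy} used the orbit method to count the fibres of products of commutators when $c<p$. We argue in the opposite direction. The following lemma is an integral version of Massuyeau's construction of symplectic expansions \cite{Massuyeau}.

\begin{lemma}\label{lem:symp}
Let $L$ be the free nilpotent $\Z_p$-Lie algebra of class $p$ on $X_1,Y_1,\dots,X_n,Y_n$. Some automorphism of $L$ maps $\Sigma=\sum_j[X_j,Y_j]$ to the element $\Pi=K(X_1,Y_1)\star\dots\star K(X_n,Y_n)$ of $\exp(L')$.
\end{lemma}

\begin{proof}
For each $k\geq3$ we find an endomorphism $\alpha$ which is the identity modulo $L'$ and satisfies $\alpha(\Sigma)\equiv\Pi$ modulo $\gamma_k(L)$. For $k=3$ take the identity. Given $\alpha$ for some $k$, write
$$\Pi-\alpha(\Sigma)=\sum_j\big([u_j,Y_j]+[X_j,v_j]\big),\qquad u_j,v_j\in\gamma_{k-1}(L).$$
Then $X_j\mapsto\alpha(X_j)+u_j$, $Y_j\mapsto\alpha(Y_j)+v_j$ works for $k+1$, because $2k-2\geq k+1$. For $k=p+1$ we have $\alpha(\Sigma)=\Pi$, and $\alpha$ is invertible since $L$ is nilpotent.
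\end{proof}

\begin{proposition}\label{prop:char}
Let $G$ and $\mfg$ be linked by $\theta$ and $\eta$, and let $\Omega_i=\{\omega\in\wh{\mfg'}:|\mfg:\Rad(\omega)|=p^{2i}\}$. For $z\in\mfg'$ and $i\geq0$,
$$\sum_{\chi(1)=p^i}\chi(\eta(z))=|\mfg/\mfg'|\,p^{-i}\sum_{\omega\in\Omega_i}\omega(z),$$
where $\chi$ runs over irreducible characters of $G$.
\end{proposition}

\begin{proof}
Let $n\geq1$ and choose $g_j,h_j\in G$ and $x_j,y_j\in\mfg$, for $j\in[n]$, independently and uniformly. By the definition of a link, $\prod_j(g_j,h_j)$ has the same distribution as $\eta(\Pi(x_1,\dots,y_n))$. The automorphism of Lemma~\ref{lem:symp} permutes $\Hom(L,\mfg)=\mfg^{2n}$, so $\Pi(x_1,\dots,y_n)$ has the same distribution as $\sum_j[x_j,y_j]$.

By a classical formula of Frobenius (see, for example, \cite[Section~2]{Klug}), the probability that $\prod_j(g_j,h_j)=\eta(z)$ is
$$|G|^{-1}\sum_\chi\chi(\eta(z))\,\chi(1)^{1-2n}.$$
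The mean of $\omega([x,y])$ over $x,y\in\mfg$ is $|\mfg:\Rad(\omega)|^{-1}$, and each $\Omega_i$ is closed under inversion. By Fourier inversion, the probability that $\sum_j[x_j,y_j]=z$ is therefore
$$|\mfg'|^{-1}\sum_ip^{-2in}\sum_{\omega\in\Omega_i}\omega(z).$$
The two expressions agree for all $n\geq1$. Since the sequences $(p^{-2in})_n$ are linearly independent, we may compare coefficients.
\end{proof}

Taking $z=0$ gives $\ch(G)=\ch(\mfg)$. The formula for $k(G)$ follows from \eqref{eq:sums}, which completes the proof of Theorem~\ref{thmA}.

\subsection{Proof of Theorem~\ref{thmB}}
Put $\mfh=\mfg\otimes_\lri\Lri$. As $\Lri$ is free over $\lri$, the central quotient and the derived ring of $\mfh$ are $\Fq^a$ and $\Fq^b$, and the structure constants are unchanged. If $x\in\mfh$ has image $\mathbf{x}\in\Fq^a$, then $|[x,\mfh]|=q^{\rk A(\mathbf{x})}$. Fix a nontrivial additive character $\psi$ of $\Fq$. Each $\omega\in\wh{\mfh'}$ has the form $\mathbf{z}\mapsto\psi(\mathbf{y}\cdot\mathbf{z})$ for a unique $\mathbf{y}\in\Fq^b$, and then $|\mfh:\Rad(\omega)|=q^{\rk B(\mathbf{y})}$. Now apply Theorem~\ref{thmA}.

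\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

\subsection{Rank functions}
Let $Q$ be an elementary abelian $p$-group, which we also view as an $\Fp$-vector space. Let $\cL(Q)$ be the set of its subspaces of dimension $1$ or $2$. Given an $\Fp Q$-module $M$, or a homomorphism $\phi:Q\to\Hom(U,W)$ with $U,W$ finite-dimensional $\Fp$-spaces, we define for $H\leq Q$
$$\rho_M(H)=\dim\sum_{x\in H}(x-1)M,\qquad\rho_\phi(H)=\dim\sum_{x\in H}\im\phi(x).$$
In both sums it suffices to let $x$ run over generators of $H$. Let $\cC(Q)\subseteq\mathbb{R}^{\cL(Q)}$ be the closure of the set of all functions $\rho_\phi/m$, with $m$ a positive integer. A \emph{rearrangement} of a function on $\cL(Q)$ is its composite with an arbitrary permutation of $\cL(Q)$.

For a nonzero linear form $\lambda$ on $Q$, let $E_\lambda$ be the module $\Fp^2$ on which $x$ acts by $\left(\begin{smallmatrix}1&\lambda(x)\\0&1\end{smallmatrix}\right)$. It has length $2$, and $\rho_{E_\lambda}(H)$ is $0$ if $\lambda(H)=0$ and $1$ otherwise.

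The proof has three parts. We first construct a module of length at most $p+1$ whose rank function lies outside $\cC$. We then modify it so that the same holds for all rearrangements. Finally, we show that Lie rings with the class vectors, or the character vectors, of the groups $M^m\rtimes Q$ would produce a rearrangement of $\rho_M$ in $\cC(Q)$.

\subsection{A rank function which is not linear}
Let $n=2p-1$ and $\Lambda=\Fp[x_0,\dots,x_n]$, with maximal ideal $\mfm=(x_0,\dots,x_n)$. Define
$$\wt R=\Lambda/(x_0,x_1^2,\dots,x_n^2),\qquad R=\wt R/\mfm^{p+1}\wt R,\qquad J=\mfm R.$$
For $a\in\Fp^n$ put $g_a=\prod_{i=1}^n(1+x_i)^{a_i}\in\Lambda$, with exponents in $\{0,\dots,p-1\}$, and $I_a=(g_a-1)R$. The source of the failure in class $p+1$ is the absence of a logarithm in $R$. The obstruction is a $p$-th divided power, as in Koblitz's example in \cite[\S3]{BO}.

\begin{lemma}\label{lem:nolog}
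Let $\tau:\Fp^n\to J$ be a linear map with $\tau(a)\in I_a$ for all $a$. Then the image of $\tau$ lies in $J^2$.
\end{lemma}

\begin{proof}
Let $e_j(a)\in\wt R$ be the $j$-th elementary symmetric polynomial in $a_1x_1,\dots,a_nx_n$. In $\wt R$ we have $g_a-1=\sum_{j\geq1}e_j(a)$ and $e_i(a)e_j(a)=\binom{i+j}{i}e_{i+j}(a)$. In particular, $e_1(a)$ divides $e_j(a)$ for $1\leq j<p$.

Write $\tau(a)=(g_a-1)u_a$, let $\alpha_a$ be the constant term of $u_a$, and let $\tau_j(a)\in\wt R$ be the component of $\tau(a)$ of degree $j\leq p$. Then $\tau_1(a)=\alpha_ae_1(a)$. An endomorphism for which all nonzero vectors are eigenvectors is a scalar, so $\alpha_a$ has the same value $\alpha$ for all $a\neq0$. Hence $\tau_p(a)-\alpha e_p(a)$ is divisible by $e_1(a)$ for all $a$. Since $e_{p-1}(a)e_1(a)=0$ and $\binom{2p-1}{p}\equiv1\pmod p$, we obtain
$$e_{p-1}(a)\,\tau_p(a)=\alpha\,a_1\cdots a_n\,x_1\cdots x_n.$$
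The left side is a polynomial in $a$ of degree at most $p<n$, so each of its monomials omits some $a_i$. Summing over $a\in\{0,1\}^n$ with the signs $(-1)^{a_1+\dots+a_n}$ gives $\alpha=0$.
\end{proof}

We now enlarge $R$ to a module whose rank function detects this obstruction. Consider the $\Lambda$-modules
\begin{gather*}
D=\Hom_{\Fp}(R/J^p,\Fp),\qquad\wt T=R\oplus D,\qquad T=J\oplus D,\\
S=\Lambda/\mfm^p,\qquad V=S^{\dim T},\qquad M_0=\wt T\oplus V.
\end{gather*}
Regard the elements of $\cF=\Hom_\Lambda(V,T)$ as endomorphisms of $M_0$ which vanish on $\wt T$. Since $\mfm^pT=0$, every submodule of $T$ is the image of an element of $\cF$.

Let $\cJ\subseteq\operatorname{End}(M_0)$ be the sum of $\cF$ and the image of $\mfm$. This is a commutative algebra without identity. We have $\cF^2=0$ and $x_i^pM_0=0$ for all $i$, so $u^p=0$ for all $u\in\cJ$. Thus $Q_0=1+\cJ$ is an elementary abelian group acting faithfully on $M_0$, and $a\mapsto g_a$ defines an injective homomorphism $\Fp^n\to Q_0$. By induction, $\cJ^jM_0\subseteq\mfm^{j-1}T\oplus\mfm^jV$ for $j\geq1$. So $M_0$ has length at most $p+1$ as an $\Fp Q_0$-module.

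\begin{proposition}\label{prop:nonlinear}
The function $\rho_{M_0}$ does not lie in $\cC(Q_0)$.
\end{proposition}

\begin{proof}
Suppose that $\rho_{M_0}=\lim_k\rho_{\phi_k}/m_k$, where $\phi_k:Q_0\to\Hom(U_k,W_k)$.

\step{1} We pass to a limit. Factoring out the common kernel of the maps $\phi_k(x)$, and replacing $W_k$ by the sum of their images, we may assume that $U_k$ and $W_k$ have dimension $O(m_k)$. Sequences $(Y_k)$ of $\Fp$-spaces of dimension $O(m_k)$ form an abelian category. Fix a nonprincipal ultrafilter and let $d((Y_k))$ be the limit of $\dim Y_k/m_k$ along it. The function $d$ is additive on short exact sequences, so the objects with $d=0$ form a Serre subcategory.

We work in the quotient category. It is abelian and $\Fp$-linear, and an inclusion of subobjects with the same value of $d$ is an equality. The $\phi_k$ define a homomorphism $\phi:Q_0\to\Hom(U,W)$ in this category. Writing $W(u)=\im\phi(1+u)$, we have
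$$d(W(u)+W(v))=\dim(uM_0+vM_0)\qquad\text{for all }u,v\in\cJ.$$
Consequently
\begin{equation}\label{eq:pairs}
d(W(u)\cap W(v))=\dim(uM_0\cap vM_0),
\end{equation}
and $uM_0\subseteq vM_0$ implies $W(u)\subseteq W(v)$. For a $\Lambda$-submodule $P$ of $T$ we may therefore define $P^\dagger=W(F)$, where $F$ is any element of $\cF$ with image $P$. The map $P\mapsto P^\dagger$ preserves inclusions, and $d(P^\dagger)=\dim P$. By the last two displayed equations, it also preserves sums and intersections.

\step{2} Let $N=\ker\phi(1+x_0)$. We claim that, for all $a\in\Fp^n$,
\begin{equation}\label{eq:claim}
\phi(g_a)N=P^\dagger,\quad\text{where }P=(g_a-1)\wt T.
\end{equation}
We may assume that $a\neq0$. For $s\in[p]$ put $y_s=g_a(1+x_0)^s-1$ and $z_s=y_1\cdots y_s$. Each $y_s$ acts on $\wt T$ as $g_a-1$. Hence $P\subseteq y_sM_0$ and $z_pM_0=0$.

The linear parts of $y_1,\dots,y_p$ are pairwise linearly independent. In particular, each $y_s$ is the image of $x_0$ under an automorphism of $S$. Let $s<p$. Then $S/y_{s+1}S$ is a polynomial ring modulo the terms of degree at least $p$, in which $y_1,\dots,y_s$ have nonzero linear parts. The annihilator of $z_s$ in this ring is thus the image of $\mfm^{p-s}$. It follows that $z_sS\cap y_{s+1}S=z_{s+1}S$, and so
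$$z_sM_0\cap y_{s+1}M_0=z_s\wt T\oplus z_{s+1}V=(z_sM_0\cap P)+z_{s+1}M_0.$$
This implies that
\begin{equation}\label{eq:inter}
W(z_s)\cap W(y_{s+1})=(W(z_s)\cap P^\dagger)+W(z_{s+1}).
\end{equation}
Indeed, the right side is contained in the left, and its value of $d$ is
$$d(W(z_s)\cap P^\dagger)+d(W(z_{s+1}))-d(W(z_{s+1})\cap P^\dagger).$$
By \eqref{eq:pairs}, the value of $d$ on either side of \eqref{eq:inter} is therefore the dimension of its counterpart in $M_0$.

Since $P^\dagger\subseteq W(y_{s+1})$, the modular law and \eqref{eq:inter} give
$$(P^\dagger+W(z_s))\cap W(y_{s+1})=P^\dagger+W(z_{s+1}).$$
By induction, $W(y_1)\cap\dots\cap W(y_p)=P^\dagger+W(z_p)=P^\dagger$. All the maps $\phi(1+y_s)=\phi(g_a)+s\,\phi(1+x_0)$ agree with $\phi(g_a)$ on $N$, so $\phi(g_a)N\subseteq P^\dagger$. On the other hand,
$$d(\phi(g_a)N)\geq d(W(y_1))-d(U/N)=\dim P+\dim y_1V-\dim x_0V=\dim P.$$
This proves \eqref{eq:claim}.

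We have $T^\dagger=J^\dagger\oplus D^\dagger$ and $P^\dagger=I_a^\dagger\oplus((g_a-1)D)^\dagger$. Composing $\phi(g_a)|_N$ with the projection to $J^\dagger$, we obtain morphisms $\sigma(a):N\to J^\dagger$, linear in $a$, with $\im\sigma(a)=I_a^\dagger$.

\step{3} For a linear form $\omega$ on $J$, define a $\Lambda$-linear map $\theta_\omega:J\to D$ by $\theta_\omega(v)(r)=\omega(rv)$. An ideal contained in $J$ is killed by $\theta_\omega$ if and only if it is killed by $\omega$. Fix $F\in\cF$ with image $J$. The image of $F+\theta_\omega F$ is the graph $\Delta_\omega\subseteq T$ of $\theta_\omega$. As $\cF^2=0$,
$$\phi(1+F+\theta_\omega F)=\phi(1+F)+\phi(1+\theta_\omega F).$$
The first summand has image $J^\dagger$, the second maps into $D^\dagger$, and $\Delta_\omega^\dagger\cap D^\dagger=0$. Hence $\Delta_\omega^\dagger$ is the graph of a morphism $\psi_\omega:J^\dagger\to D^\dagger$, which is determined by $\phi(1+\theta_\omega F)=\psi_\omega\,\phi(1+F)$. This equation shows that $\psi_\omega$ is linear in $\omega$. Moreover, $\ker\psi_\omega=\Delta_\omega^\dagger\cap J^\dagger=(\ker\theta_\omega)^\dagger$.

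The bilinear map $\beta(a,\omega)=\psi_\omega\,\sigma(a)$, with values in the $\Fp$-space $\Hom(N,D^\dagger)$, thus satisfies
\begin{equation}\label{eq:zeros}
\beta(a,\omega)=0\iff\omega(I_a)=0.
\end{equation}
Let $a'=(1,0,\dots,0)$, and let $\omega'$ extract the coefficient of $x_1$. Then $\beta(a',\omega')\neq0$. Choose a linear form $\lambda$ on $\Hom(N,D^\dagger)$ which does not kill this element, and define a linear map $\tau:\Fp^n\to J$ by $\omega(\tau(a))=\lambda(\beta(a,\omega))$. By \eqref{eq:zeros}, $\tau(a)\in I_a$ for all $a$. But $\omega'(\tau(a'))\neq0$, contrary to Lemma~\ref{lem:nolog}.
\end{proof}

\begin{remark}
The last paragraph shows that $\{(a,\omega):\omega(I_a)=0\}$ is a transverse set which is not bilinear. Other such sets were found by Bienvenu, Gonz\'alez-S\'anchez and Mart\'inez \cite{BGM}.
\end{remark}

\subsection{Rearrangements}
Class and character vectors do not record which subspace produced a given rank. We therefore add summands which serve as labels.

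\begin{proposition}\label{prop:rearr}
There are elementary abelian $p$-groups $Q$ of arbitrarily large order, and $\Fp Q$-modules $M$ of length at most $p+1$, such that no rearrangement of $\rho_M$ lies in $\cC(Q)$.
\end{proposition}

\begin{proof}
Put $\rho_0=\rho_{M_0}$ and $r=\dim M_0$, and let $t$ be the number of one-dimensional subspaces of $Q_0$. There are only finitely many functions $\cL(\Fp^t)\to\{0,\dots,r\}$. So we may choose $0<\epsilon<1$ such that each of them which has distance at most $\epsilon$ from $\cC(\Fp^t)$, in the maximum norm, lies in $\cC(\Fp^t)$.

Let $h\geq2t(2t+3)(r+1)/\epsilon$ be an integer, let $l=th$, and let $Q=\Fp^l$, with standard basis $(e_i)$ and dual basis $(e_i^*)$. Partition $[l]$ into $t$ \emph{blocks} of size $h$, one for each one-dimensional subspace of $Q_0$. Let $\pi:Q\to Q_0$ be a linear map sending each $e_i$ to a generator of the subspace belonging to its block. Put $\kappa=lr|\cL(Q)|$ and $w_i=2^i\kappa$, and define
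$$M=M_0\oplus\bigoplus_{i=1}^lE_{e_i^*}^{\,w_i},$$
where $Q$ acts on $M_0$ through $\pi$. For $A\subseteq[l]$ write $w(A)=\sum_{i\in A}w_i$ and $Q_A=\langle e_i:i\in A\rangle$. Let $\supp H$ be the smallest $A$ with $H\leq Q_A$. Then
$$\rho_M(H)=w(\supp H)+\rho_0(\pi H).$$
Suppose that $\rho\in\cC(Q)$ is a rearrangement of $\rho_M$.

\step{1} We show that the rearrangement may be assumed to preserve supports. The inequality $\rho_M(H)\leq w_i+r$ holds for $H=\langle e_i\rangle$ and for all $H\leq Q_{[i-1]}$. Hence there are too many $H$ with $\rho(H)\leq w_i+r$ for all of them to lie in one subspace of dimension $i-1$. As $\rho$ is monotone, we can successively choose a basis $(e_i')$ of $Q$ with $\rho(\langle e_i'\rangle)\leq w_i+r$. Since $\cC(Q)$ is invariant under $\mathrm{GL}(Q)$, we may assume that $e_i'=e_i$.

Put $f(H)=\rho(H)-w(\supp H)$. For any $\phi$ we have $\rho_\phi(H)\leq\sum_{i\in\supp H}\rho_\phi(\langle e_i\rangle)$, so $f\leq lr$. Also $\sum_Hf(H)=\sum_H\rho_0(\pi H)\geq0$. Thus $|f|\leq\kappa$. If $\rho(H)=\rho_M(H')$, it follows that
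$$|w(\supp H)-w(\supp H')|\leq\kappa+r<2\kappa,$$
and so $\supp H=\supp H'$. Therefore
\begin{equation}\label{eq:values}
\{f(H):H\in\cL(Q_A)\}=\{\rho_0(\pi H):H\in\cL(Q_A)\}\quad\text{for all }A\subseteq[l].
\end{equation}
In particular, $f$ takes values in $\{0,\dots,r\}$.

\step{2} We find a set $I$, consisting of one index from each block, such that the restriction of $f$ to $\cL(Q_I)$ lies in $\cC(Q_I)$. Choose $\phi:Q\to\Hom(U,W)$ and $m$ with $|\rho_\phi/m-\rho|\leq\epsilon/2$. Put $X_i=\phi(e_i)$ and $X_A=\sum_{i\in A}X_i$, and let $b=m(r+1)$. Then $|\rk X_A-mw(A)|\leq b$ for all $A$.

Let $B\subseteq[l]$ have $t-1$ elements, and put $W_B=\sum_{j\in B}\im X_j$. For a linear map $X:U\to W$, denote by $X^B$ the induced map $\bigcap_{j\in B}\ker X_j\to W/W_B$. If $A$ is disjoint from $B$, then $\im X_A+W_B$ contains $\im X_{A\cup B}$, and so
$$\dim(\im X_A\cap W_B)\leq\rk X_A+\sum_{j\in B}\rk X_j-\rk X_{A\cup B}\leq(t+1)b.$$
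The same bound holds for the transposed maps. Thus restricting $X_A$ to the common kernel, and then projecting to $W/W_B$, each lower its rank by at most $(t+1)b$. Hence
$$\sum_{i\in A}\rk X_i^B\geq\rk X_A^B\geq mw(A)-(2t+3)b.$$
Taking for $A$ the set of all $i\notin B$ with $\rk X_i^B<mw_i$, we obtain
\begin{equation}\label{eq:deficit}
\sum_{i\notin B}\max\{0,\,mw_i-\rk X_i^B\}\leq(2t+3)b.
\end{equation}

Form $I$ by choosing one index from each block, independently and uniformly. For $i\in I$ let $k_i=\min\{mw_i,\rk X_i^{I\setminus\{i\}}\}$. If we fix the choices in all blocks but one, then \eqref{eq:deficit} bounds the expectation of $mw_i-k_i$, for the remaining index $i$, by $(2t+3)b/h$. So we can fix $I$ with
$$\sum_{i\in I}(mw_i-k_i)\leq t(2t+3)b/h\leq m\epsilon/2.$$

For $i\in I$ choose a $k_i$-dimensional subspace $U_i$ of the domain of $X_i^{I\setminus\{i\}}$ on which this map is injective. Choose a linear map $\mu_i:W\to U_i$ such that $\mu_iX_i$ is the identity on $U_i$ and $\mu_iX_j=0$ for $j\in I\setminus\{i\}$. With $U'=\bigcap_{i\in I}\ker\mu_iX_i$ and $W'=\bigcap_{i\in I}\ker\mu_i$, we have
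$$U=U'\oplus\bigoplus_{i\in I}U_i,\qquad W=W'\oplus\bigoplus_{i\in I}X_iU_i,$$
and $X_jU'\subseteq W'$ for $j\in I$. Thus $\phi$ restricts to a homomorphism $\phi':Q_I\to\Hom(U',W')$, and
$$\rho_\phi(H)=\rho_{\phi'}(H)+\sum_{i\in\supp H}k_i\qquad\text{for }H\leq Q_I.$$
So $|\rho_{\phi'}/m-f|\leq\epsilon$ on $\cL(Q_I)$. By the choice of $\epsilon$, the restriction of $f$ lies in $\cC(Q_I)$.

\step{3} Write this restriction as $\lim_k\rho_{\phi_k}/m_k$. Let $N$ be the subspace of all $x\in Q_I$ with $\rk\phi_k(x)=o(m_k)$. For $H\in\cL(Q_I)$, the value $f(H)$ depends only on $H+N$, and it vanishes if and only if $H\leq N$.

Let $A\subseteq I$. Since $Q_0$ acts faithfully on $M_0$, equation \eqref{eq:values} shows that $Q_A\cap N=0$ if and only if $Q_A\cap\ker\pi=0$. Hence the families $(\pi e_i)_{i\in I}$ and $(e_i+N)_{i\in I}$ have the same linearly independent subfamilies. In particular, $\dim Q_I/N=\dim Q_0\geq3$, and $\langle\pi e_i\rangle\mapsto\langle e_i+N\rangle$ is a collineation between the two projective spaces. By the fundamental theorem of projective geometry over $\Fp$, it is induced by a linear isomorphism $Q_0\to Q_I/N$. Lift this to a linear map $\iota:Q_0\to Q_I$.

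Each $H\in\cL(Q_0)$ has the form $\pi Q_A$, where $A\subseteq I$ and $|A|=\dim H$, and then $\iota H+N=Q_A+N$. Comparing the maxima of the two sets in \eqref{eq:values}, we find $f(\iota H)=f(Q_A)=\rho_0(H)$. Thus $\rho_0=\lim_k\rho_{\phi_k\circ\iota}/m_k$, contrary to Proposition~\ref{prop:nonlinear}.
\end{proof}

\subsection{From Lie rings to rank functions}
We use Eberhard's bilinear version of a theorem of P.~M.~Neumann \cite[Theorem~2.2]{Eberhard}. It states that if a bi-additive map $A\times B\to C$ of finite abelian groups vanishes with probability at least $\epsilon$, then there are subgroups $A_1\leq A$ and $B_1\leq B$ such that $|A:A_1|$, $|B:B_1|$ and the order of the group generated by the values on $A_1\times B_1$ are bounded in terms of $\epsilon$.

\begin{proposition}\label{prop:lie}
Let $Q$ be an elementary abelian $p$-group and $M$ an $\Fp Q$-module such that $\rho_M$ is positive and injective on $\cL(Q)$. Put $G_m=M^m\rtimes Q$. Suppose that for infinitely many $m$ there is a Lie ring $\mfg_m$ of $p$-power order such that $\cc(\mfg_m)$ is proportional to $\cc(G_m)$, or $\ch(\mfg_m)$ is proportional to $\ch(G_m)$. Then some rearrangement of $\rho_M$ lies in $\cC(Q)$.
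\end{proposition}

\begin{proof}
Let $\nu(H)$ be the number of ordered pairs which generate a group $H$. Two elements $(u,x)$ and $(v,y)$ of $G_m$ commute if and only if $(x-1)v=(y-1)u$. By \eqref{eq:sums}, either hypothesis implies that $\Pr(\mfg_m)=\Pr(G_m)$. Hence
\begin{equation}\label{eq:prG}
\Pr(\mfg_m)=|Q|^{-2}\Big(1+\sum_{H\in\cL(Q)}\nu(H)\,p^{-m\rho_M(H)}\Big).
\end{equation}

\step{1} For large $m$ we find an additive subgroup $\mfa_m\leq\mfg_m$ of bounded index with $[\mfa_m,\mfa_m]=0$.

Suppose that the class vectors are proportional. Elements of $M^m$ have at most $|Q|$ conjugates in $G_m$, and all other elements have at least $p^m$. So the set $\mfa_m$ of all $x$ with $|[x,\mfg_m]|\leq|Q|$ has density $|Q|^{-1}$, and $|[x,\mfg_m]|\geq p^m$ for all other $x$. If $p^m>|Q|^2$, then $\mfa_m$ is closed under addition. A nonzero bi-additive map vanishes with probability at most $3/4$. So $[\mfa_m,\mfa_m]\neq0$ would imply $\Pr(\mfg_m)\leq\frac34|Q|^{-2}+2p^{-m}$, which contradicts \eqref{eq:prG} for large $m$.

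Suppose that the character vectors are proportional. The character degrees of $G_m$ are at most $|Q|$, so every $\Rad(\omega)$ has index at most $|Q|^2$. By \eqref{eq:prG} and Eberhard's theorem, there is an additive subgroup $\mathfrak{b}$ of bounded index such that the additive span of $[\mathfrak{b},\mathfrak{b}]$ has bounded order. Extend each character of this span to a character $\omega$ of $\mfg_m'$. The intersection of $\mathfrak{b}$ with the resulting radicals is a suitable $\mfa_m$.

\step{2} Passing to a subsequence, we identify all the additive groups $\mfg_m/\mfa_m$ with one group $P$. For $E\leq P$ let $[E,\mfa_m]$ be the additive span of the brackets of $\mfa_m$ with the preimage of $E$, and let $p^{r_m(E)}$ be its order. As $u$ and $v$ run over cosets $x,y\in P$, the bracket $[u,v]$ is uniformly distributed on a coset of $[\langle x,y\rangle,\mfa_m]$. Thus
\begin{equation}\label{eq:prg}
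\Pr(\mfg_m)=|P|^{-2}\sum_{x,y\in P}\delta_m(x,y)\,p^{-r_m(\langle x,y\rangle)},\qquad\delta_m(x,y)\in\{0,1\}.
\end{equation}
Passing to a further subsequence, we assume that $\delta_m$ is independent of $m$, and that the difference of any two of the integer sequences $r_m(E)$ and $m\rho_M(H)$ is constant or tends to $\pm\infty$. Note that $r_m(0)=0$.

The elements $x$ for which $r_m(\langle x\rangle)$ is constant form a subgroup $P_0$. Put $\bar P=P/P_0$. Up to an additive constant, the sequence $r_m(E)$ depends only on the image $\bar E$ of $E$ in $\bar P$. Letting $m\to\infty$ in \eqref{eq:prG} and \eqref{eq:prg} gives
\begin{equation}\label{eq:limit}
|Q|^{-2}=|P|^{-2}\sum_{x,y\in P_0}\delta_m(x,y)\,p^{-r_m(\langle x,y\rangle)}\leq|\bar P|^{-2}.
\end{equation}

Now subtract \eqref{eq:prg} from \eqref{eq:prG} and collect the terms whose exponents differ by constants. Different collections have different orders of magnitude, so each collection sums to zero. By the hypothesis on $\rho_M$, each contains at most one term of \eqref{eq:prG}. Hence for every $H\in\cL(Q)$ there is a subgroup $E_H=\langle x,y\rangle$ of $P$ with
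\begin{equation}\label{eq:match}
r_m(E_H)=m\rho_M(H)+O(1).
\end{equation}
The subgroups $\bar E_H$ of $\bar P$ are nontrivial and pairwise distinct.

\step{3} Let $s$ be the number of nontrivial subgroups of $\bar P$ which can be generated by two elements, and let $s_1$ be the number of subgroups of order $p$. The latter have $\nu=p^2-1$. The others have $\nu\geq(p^2-1)(p^2-p)$, with equality if they are elementary abelian. Counting nonzero pairs in $\bar P$, we obtain
$$(p^2-p)\,s\leq\frac{|\bar P|^2-1}{p^2-1}+(p^2-p-1)\,s_1,$$
and the corresponding relation for $Q$ is an equality. By Step~2, $s\geq|\cL(Q)|$ and $|\bar P|\leq|Q|$. So $s_1\geq(|Q|-1)/(p-1)$, which forces $\bar P\cong Q$. In particular, $H\mapsto\bar E_H$ is a bijection $\cL(Q)\to\cL(\bar P)$.

Equality now holds in \eqref{eq:limit}, so $[P_0,\mfa_m]=0$. Since $pP\leq P_0$, the group $[P,\mfa_m]$ is elementary abelian, and the bracket induces a homomorphism
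$$\phi_m:\bar P\to\Hom(\mfa_m/p\mfa_m,\,[P,\mfa_m])$$
with $\rho_{\phi_m}(\bar E)=r_m(E)$. Identify $\bar P$ with $Q$. By \eqref{eq:match}, the functions $\rho_{\phi_m}/m$ converge to a rearrangement of $\rho_M$.
\end{proof}

\subsection{Conclusion of the proof}
Let $c>p$. Take $Q$ and $M$ as in Proposition~\ref{prop:rearr}, with $\dim Q\geq c$. List the nonzero linear forms on $Q$ as $\lambda_1,\lambda_2,\dots$, let $\mathcal{I}$ be the augmentation ideal of $\Fp Q$, and put
$$M_1=\Fp Q/\mathcal{I}^c\oplus\bigoplus_jE_{\lambda_j}^{\,2^j|Q|}.$$
This module has length exactly $c$. The first summand contributes less than $|Q|$ to $\rho_{M_1}(H)$, so $\rho_{M_1}(H)$ determines which $\lambda_j$ vanish on $H$. Hence $\rho_{M_1}$ is positive and injective on $\cL(Q)$.

Let $M_2=M^k\oplus M_1$. For large $k$, the function $\rho_{M_2}=k\rho_M+\rho_{M_1}$ is again positive and injective. The functions which have a rearrangement in $\cC(Q)$ form a closed set, stable under division by $k$, and $\rho_{M_2}/k$ tends to $\rho_M$. So for large $k$ no rearrangement of $\rho_{M_2}$ lies in $\cC(Q)$. Fix such a $k$.

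Since $c\geq p+1$, the module $M_2$ has length $c$. The group $G_m=M_2^m\rtimes Q$ satisfies $\gamma_{j+1}(G_m)=\mathcal{I}^jM_2^m$ for $j\geq1$, so it has class $c$. By Proposition~\ref{prop:lie}, all but finitely many of the groups $G_m$ have the property asserted in Theorem~\ref{thmC}.

\section{A consequence of Theorems~\ref{thmA} and~\ref{thmC}}\label{sec:cons}

Up to scaling, the groups of class at most $p$ have no class or character vectors beyond those of groups of class at most $2$. New vectors appear in class $p+1$.

\begin{corollary}\label{cor}
For a prime $p$ and an integer $c\geq1$ the following are equivalent.
\begin{enumerate}
\item $c\leq p$.
\item The class vector of every finite $p$-group of class $c$ is proportional to that of a $p$-group of class at most $2$.
\item The character vector of every finite $p$-group of class $c$ is proportional to that of a $p$-group of class at most $2$.
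\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ have class $c\leq p$ and be linked to $\mfg$. Give $\mfh=\mfg\oplus\mfg'$ the bracket $[(x,u),(y,v)]=(0,[x,y])$. This Lie ring has class at most $2$, and its two vectors are $|\mfg'|$ times those of $\mfg$. By Theorem~\ref{thmA} they are the vectors of a group linked to $\mfh$, and this group has abelian central quotient. So (1) implies (2) and (3). Conversely, the vectors of a $p$-group of class at most $2$ are those of a Lie ring, again by Theorem~\ref{thmA}. Hence Theorem~\ref{thmC} refutes both (2) and (3) when $c>p$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor}, the commuting probability of a $p$-group of class at most $p$ is that of a group of class at most $2$. Whether this holds for all finite nilpotent groups is recorded as unknown in \cite{JU}. Theorem~\ref{thmC} does not decide that question, because Step~1 in the proof of Proposition~\ref{prop:lie} uses more of each vector than the single number $k(G)/|G|$.
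\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BGM} P.-Y.~Bienvenu, D.~Gonz\'alez-S\'anchez and \'A.~D.~Mart\'inez, \emph{A note on the bilinear Bogolyubov theorem: transverse and bilinear sets}, arXiv:1811.09853.

\bibitem{BS} M.~Boyarchenko and M.~Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008), 67--91.

\bibitem{Eberhard} S.~Eberhard, \emph{Commuting probabilities of finite groups}, Bull. Lond. Math. Soc. \textbf{47} (2015), 796--808; arXiv:1411.0848.

\bibitem{Glauberman} G.~Glauberman, \emph{A partial extension of Lazard's correspondence for finite $p$-groups}, Groups Geom. Dyn. \textbf{1} (2007), 421--468.

\bibitem{Gonzalez} J.~Gonz\'alez-S\'anchez, \emph{Kirillov's orbit method for $p$-groups and pro-$p$ groups}, Comm. Algebra \textbf{37} (2009), 4476--4488.

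\bibitem{JU} M.~Jur\'a\v{s} and M.~Ursul, \emph{On commuting probabilities in finite groups and rings}, arXiv:2010.01188.

\bibitem{Khukhro} E.~I.~Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Klug} M.~R.~Klug, \emph{Counting homomorphisms from surface groups to finite groups}, arXiv:2106.11089.

\bibitem{Levy} M.~Levy, \emph{Enumerating fibres of commutator words over $p$-groups}, arXiv:1602.04093.

\bibitem{Lins} P.~M.~Lins de Araujo, \emph{Bivariate representation and conjugacy class zeta functions associated to unipotent group schemes, I: Arithmetic properties}, J. Group Theory \textbf{22} (2019), 741--774.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Massuyeau} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

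\bibitem{Naik} V.~Naik, \emph{Lazard correspondence up to isoclinism}, Ph.D. thesis, University of Chicago, 2013.

\bibitem{OV} E.~A.~O'Brien and C.~Voll, \emph{Enumerating classes and characters of $p$-groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7775--7796; arXiv:1203.3050.

\bibitem{Rossmann} T.~Rossmann, \emph{The average size of the kernel of a matrix and orbits of linear groups}, Proc. Lond. Math. Soc. \textbf{117} (2018), 574--616.

\bibitem{SV} A.~Stasinski and C.~Voll, \emph{Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$}, Amer. J. Math. \textbf{136} (2014), 501--550.

\end{thebibliography}

\end{document}
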